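# Asymptotic Geometry of Lozenge Tilings along a Straight Side of an Arbitrary Domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duse and Metcalfe studied how the liquid region of a large random Gelfand–Tsetlin pattern, or equivalently of a lozenge tiling of a trapezoid, meets the top row. They found a class of generic points, and four classes of singular points from which a segment of the boundary issues. Their analysis rests on an explicit formula for the trapezoid.

We replace the trapezoid by an arbitrary domain with a straight side in a lattice direction. The particle density $f$ on this side is only measurable, and the remaining boundary values are arbitrary. Consider a point $x_0$ of the non-trivial support at which the boundary values force no lattice ray to be frozen. We prove that either the trapezoid formula holds exactly near $x_0$, up to an analytic factor, or the limit shape splits along a straight frozen segment. In the first case we determine the boundary of the liquid region attached to $x_0$. We deduce a sharp Dini-type condition on $f$ for $x_0$ to be generic in every domain. It differs from the condition for the trapezoid.

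## 1 Introduction

### 1.1 Interlacing Patterns and Limit Shapes

A Gelfand–Tsetlin pattern with a fixed top row is a lozenge tiling of a trapezoid with prescribed dents along its long side. The uniform measure on such patterns has an explicit correlation kernel [7, 15]. This formula is lost if a lower row is fixed as well, or if the trapezoid is replaced by another region. What survives is the variational principle of Cohn, Kenyon and Propp [5]: the rescaled height function converges to the minimiser defined below.

We write $q=(x,t)$, where $x=\chi$ and $t=\eta-1$ in the coordinates of [7, 8], and we identify $x\in\mathbb R$ with $(x,0)$. Let $N=\{(a,b):0\le a\le b\le1\}$ and
$$\sigma(a,b)=-\frac1\pi\big(\Lambda(\pi a)+\Lambda(\pi(b-a))+\Lambda(\pi(1-b))\big),\qquad \Lambda(\theta)=-\int_0^\theta\log(2\sin\xi)\,d\xi .$$
The function $\sigma$ is convex and continuous on $N$, zero on $\partial N$, and negative with $D^2\sigma>0$ in the interior $N^\circ$.

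**Definition 1.1.** Let $D$ be a bounded Lipschitz domain. A Lipschitz function $h$ on $\overline D$ is *admissible* if $\nabla h\in N$ almost everywhere. It is a *limit shape* if it minimises $\int_D\sigma(\nabla h)$ among the admissible functions with the same boundary values. Its *liquid region* $\mathcal L$ is the set of points of $D$ where $h$ is differentiable with $\nabla h\in N^\circ$.

We use two known facts.

* **(F1)** The boundary values of an admissible function determine a unique limit shape ([5], [6, Section 4]). Taking maxima and minima, it follows that limit shapes ordered on $\partial D$ are ordered in $D$. Hence uniform limits of limit shapes are limit shapes.
* **(F2)** The set $\mathcal L$ is open, $h$ is a smooth solution of the Euler–Lagrange equation there, and $\nabla h(q)\to\partial N$ when $q\in\mathcal L$ tends to a point of $D\setminus\mathcal L$ (De Silva and Savin [6, Theorems 1.3 and 4.1]).

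On $\mathcal L$ the *complex slope* $\Omega$, with values in the upper half-plane $\mathbb H$, is defined by $\arg\Omega=\pi h_x$ and $\arg(\Omega-1)=\pi h_t$. Put
$$z=\frac{\Omega}{1-\Omega},\qquad W=x-tz,\qquad\text{so that}\qquad \Omega=\frac{W-x}{W-x-t}\quad(t\ne0).\tag{1.1}$$
The Euler–Lagrange equation is equivalent to the complex Burgers equation $z_t+zz_x=0$, see [13].

### 1.2 Assumptions and the Liquid Region near a Straight Side

Let $I\subset\partial D$ be an open interval of the line $t=0$, with $D$ lying locally below it. The particle density on $I$ is $f=h_x(\cdot,0)$. It can be any measurable function with values in $[0,1]$. For $x_0\in I$ introduce the four step functions
$$f_{\rm I}=1_{(-\infty,x_0)},\qquad f_{\rm II}=1_{(x_0,\infty)},\qquad f_{\rm III}=0,\qquad f_{\rm IV}=1,$$
and for each of them the integrals
$$J_p(f_*)=\int_I\frac{|f(\xi)-f_*(\xi)|}{|\xi-x_0|^p}\,d\xi,\qquad p=1,2 .$$
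The *non-trivial support* $\mathcal S_{nt}$ of [8] is the set of $x_0$ such that $f$ does not agree almost everywhere near $x_0$ with any of the four.

Write $w=u+iv$ and $\Delta_\rho=\{w\in\mathbb H:|w-x_0|<\rho\}$. Let $g$ be holomorphic in $|w-x_0|<\rho$ and real on the real axis, and put
$$\Omega_0(w)=\exp\Big(g(w)-\int_{x_0-\rho}^{x_0+\rho}\frac{f(\xi)\,d\xi}{w-\xi}\Big).\tag{1.2}$$
If $\Omega_0(\Delta_\rho)\subset\mathbb H$, we define on $\Delta_\rho$
$$Z=\frac{\Omega_0}{1-\Omega_0},\qquad s=\frac{v}{\operatorname{Im}Z},\qquad \Phi=(w-sZ,\,-s).\tag{1.3}$$
Thus $\Phi(w)$ is the unique real point $(x,t)$ with $w=x-tZ(w)$.

For a trapezoid, $W$ is a homeomorphism of $\mathcal L$ onto $\mathbb H$. Its inverse is (1.3) with $\Omega_0=e^{-C}$, where $C$ is the Cauchy transform of $f$ [4, 7, 15]. This is the starting point of [8]. In a general domain even the local form of this statement has to be proved, and it can fail.

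**Definition 1.2.** A point $x_0\in\mathcal S_{nt}$ is a *Gelfand–Tsetlin point* if, for some $\rho$ and $g$, the map $\Phi$ is a homeomorphism, with inverse $W$, of $\Delta_\rho$ onto an open subset of $\mathcal L$ containing all liquid points near $x_0$.

In that case $\partial\mathcal L(x_0)$ denotes the set of limit points of $\Phi(w)$ as $w\to x_0$. Following [8], we call such a point *generic* if $\partial\mathcal L(x_0)=\{x_0\}$, *regular* if $\Phi(w)\to x_0$ as $w\to x_0$ non-tangentially, and *singular* if it is not regular.

Some condition on the boundary values is needed. Indeed, $h(x+t,0)$ is the only admissible function with its boundary values, so it is a limit shape, and it has no liquid points whatever $f$ is. Let
$$e_1=(-1,0),\qquad e_2=(0,-1),\qquad e_3=(1,-1),\qquad e_4=(1,0),$$
and let $p_i$ be the first point at which the ray from $x_0$ in direction $e_i$ leaves $D\cup I$. Admissibility gives
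$$h(p_1)\le h(x_0),\quad h(p_2)\ge h(x_0)-|p_2-x_0|,\quad h(p_3)\le h(x_0),\quad h(p_4)\ge h(x_0).\tag{1.4}$$

**Definition 1.3.** The point $x_0$ is *free* if all four inequalities are strict.

This condition involves only the boundary values. In the trapezoid of [8], every point of the interior $\mathcal S_{nt}^\circ$ is free.

Let $\Sigma_m$ be the closed sector spanned by $e_m$ and $e_{m+1}$, for $m=1,2,3$. To these sectors we attach the three frozen planes
$$\ell_1=t,\qquad\ell_2=x+t,\qquad\ell_3=0 .$$

**Definition 1.4.** A *cell* at $x_0$ is a closed polygon $P\subset\{t\le0\}$ with sides parallel to the $e_i$, such that:

* one side lies on $t=0$ and has $x_0$ in its interior;
* every ray from $x_0$ in $\{t\le 0\}$ meets the union of the other sides exactly once.

The segment from $x_0$ to this meeting point is a *radius*. We call $x_0$ a *splitting point* in $P$ if some radius, with direction interior to a sector $\Sigma_m$, contains no liquid point and has $h(q)=h(x_0)+\ell_m(q-x_0)$ along it.

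A trapezoid, with or without dents on its lower side, is a cell at each interior point of its top side. If $x_0$ is free in $D$, then it is free in some cell $P\subset D\cup I$: take a thin polygonal neighbourhood of the four segments $[x_0,p_i]$, slightly shortened.

### 1.3 Introduction to the Geometry near the Non-Trivial Support

For the trapezoid, Duse and Metcalfe proved that $x_0\in\mathcal S_{nt}^\circ$ is generic if $0<f(x_0)<1$ and $x_0$ is a Lebesgue point both of $f$ and of the maximal function of its Hilbert transform [8, Theorem 4.1]. Under isolation and boundedness assumptions, they showed that $\partial\mathcal L(x_0)$ is a segment for four classes of singular points [8, Theorems 5.1 and 5.2]. They conjectured that regular points are generic and that the singular set is meagre. (Numbers refer to the July 2015 version of [8].)

We prove the following for a free point $x_0\in\mathcal S_{nt}$ of an arbitrary domain.

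* Either $x_0$ is a Gelfand–Tsetlin point, or it is a splitting point in every cell in which it is free (Theorem 5.1).
* If $J_1(f_*)=\infty$ for all four step functions, then $x_0$ is generic (Theorem 5.2). This covers every Lebesgue point with $0<f(x_0)<1$, and all of $\mathcal S_{nt}^\circ$ outside a meagre set.
* At every Gelfand–Tsetlin point, $\partial\mathcal L(x_0)$ is a point or an explicit segment, an integral test decides which, and regular points are generic (Theorem 6.1).
* The condition of Theorem 5.2 is sharp. For every $f$ and every $x_0\in\mathcal S_{nt}^\circ$ at which it fails, there is a limit shape with density $f$ near $x_0$ for which $x_0$ is free and not generic (Theorem 6.2).

**Example 1.1.** Let $f(x)=|x|^a$ near $0$, with $0<a\le1$. Then $0$ is generic in every trapezoid, but in other domains the liquid region can be cut in two at $0$. If instead $f(x)=1/\log(1/|x|)$ near $0$, then $0$ is generic in every domain in which it is free.

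For general boundary values, the regularity theory of [6] is an interior theory. Kenyon and Okounkov [13] and Astala, Duse, Prause and Zhong [1] describe frozen boundaries, in particular for polygonal domains. For such domains a factorisation like (1.2) is used by J. Huang [12]. Gorin [9] studies straight sides by cutting trapezoids out of the domain. As far as we know, Theorems 5.1, 5.2 and 6.2 have no earlier counterpart for general boundary values.

Theorem 6.1 follows from (1.2) by the Julia–Carathéodory theorem, in the way familiar from free convolution [2, 3, 11]. The main work is therefore to obtain (1.2). We compare $h$ with explicit solutions indexed by $w\in\mathbb H$ and take two mountain pass values of the difference. One is superharmonic in $w$ and the other is subharmonic, and they agree unless the limit shape splits.

Studying the saddles of a difference of two solutions is an old idea of Radó. The harmonicity of a single non-degenerate critical value is a form of the method of characteristics of [13], and is close to the envelopes of Kenyon and Prause [14].

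We leave open the case of curved sides and of sides in non-lattice directions, as well as the fine structure of the liquid region on either side of a splitting radius.

## 2 Preliminaries

From now on $x_0=0$ and $h(0)=0$.

### 2.1 Solutions and Test Functions

A *test function* is a smooth $\phi$ with gradient in $N^\circ$. For such $\phi$ put $\mathcal Q\phi=\operatorname{tr}\big(D^2\sigma(\nabla\phi)D^2\phi\big)$. An admissible $h$ is a *supersolution* if $\mathcal Q\phi(q)\le0$ whenever $h-\phi$ has a local minimum at an interior point $q$. *Subsolutions* are defined symmetrically.

As usual for viscosity inequalities, these notions are local and are preserved by uniform limits. Minima of supersolutions are supersolutions, and maxima of subsolutions are subsolutions. The following lemma is proved in the appendix.

**Lemma 2.1.** *A limit shape is both a supersolution and a subsolution. If $h$ is a supersolution, $\phi$ is a test function and $h-\phi$ has a local minimum at $q$, then $h$ is differentiable at $q$. The same holds for subsolutions and local maxima.*

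**Definition 2.1.** An admissible function is a *solution* if it satisfies (F2) and is both a supersolution and a subsolution.

Limit shapes are solutions. By Lemma 2.1, a test function can touch a solution, from either side, only at a liquid point.

Let $\Sigma$ be one of the three sectors and $\ell$ its plane. We always denote the edges of $\Sigma$ by $e_i$ and $e_j$, with $i$ odd and $j$ even. Two of the three numbers $h_x$, $h_t-h_x$, $1-h_t$ are equal to $\partial_{e_j}(h-\ell)$ and $-\partial_{e_i}(h-\ell)$. Hence every admissible $h$ satisfies
$$\partial_{e_j}(h-\ell)\ge0,\qquad\partial_{e_i}(h-\ell)\le0.\tag{2.1}$$

**Lemma 2.2.** *Let $\Theta$ be smooth, with $A=\partial_{e_j}\Theta>0$ and $B=-\partial_{e_i}\Theta>0$. Let $\tau=Be_j+Ae_i$, which is tangent to the level lines of $\Theta$. Then, locally uniformly,*
$$\lim_{\varepsilon\downarrow0}\mathcal Q(\ell+\varepsilon\Theta)=\frac{D^2\Theta(\tau,\tau)}{AB(A+B)} .$$

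*Proof.* Since $\Lambda''=-\cot$,
$$\mathcal Q(\ell+\varepsilon\Theta)=\pi\varepsilon\big[\cot(\pi\varepsilon A)\,\partial_{e_j}^2+\cot(\pi\varepsilon B)\,\partial_{e_i}^2-\cot(\pi\varepsilon(A+B))\,(\partial_{e_j}-\partial_{e_i})^2\big]\Theta .$$
Now let $\varepsilon\to0$. ∎

### 2.2 A Family of Explicit Solutions

For $t\le0$ and $w\in\mathbb H\cup\mathbb R$ let
$$k(q,w)=\int_{x+t}^{x}\Big(1-\frac1\pi\arg(w-\xi)\Big)d\xi .$$
This function is continuous and non-negative, and it vanishes for $t=0$. It is harmonic in $w$, with
$$\pi(k_v+ik_u)=\log\frac{w-x}{w-x-t}.\tag{2.2}$$
For $w\in\mathbb H$, differentiation shows that $-k(\cdot,w)$ has complex slope $(w-x)/(w-x-t)$, that is, $z=(x-w)/t$. So $-k(\cdot,w)$ is a solution which is liquid in all of $\{t<0\}$, with $W\equiv w$. For real $u$,
$$-k(q,u)=\ell_m(q-u)\qquad\text{for }q\in u+\Sigma_m.\tag{2.3}$$

Given a solution $h$, set
$$U_w=h+k(\cdot,w).$$
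A liquid point $q$ with $t<0$ is critical for $U_w$ exactly when $W(q)=w$. The Burgers equation gives
$$dz=z_x\,(dx-z\,dt),\qquad dW=(1-tz_x)(dx-z\,dt).$$
Hence $\mathcal L$ is a Riemann surface on which $z$ and $W$ are holomorphic, one of them being a chart at each point.

Suppose that $W(q)=w$ and $dW(q)\ne0$. Then $W$ has a local inverse $q(w)$, and the critical point is non-degenerate. It is a saddle, because $\operatorname{tr}(D^2\sigma(\nabla h)\,D^2U_w)=0$ there. By (2.2) and (1.1), the critical value $c(w)=U_w(q(w))$ satisfies
$$\nabla c(w)=\nabla_wk(q(w),w),\qquad \pi(c_v+ic_u)=\log\Omega(q(w)).\tag{2.4}$$
The last expression is holomorphic in $w$, so $c$ is harmonic.

### 2.3 Boundary Behaviour of $\Phi$

**Lemma 2.3.** *Suppose that the function (1.2) maps $\Delta_\rho$ into $\mathbb H$, and let $s_0=\limsup_{w\to0}s(w)$.*

1. *If $|w|\le\rho/2$ and $\Phi(w)=(x,-s)$, then $|w-x|\le M(s+\sqrt s)$. Here $M$ depends only on $\rho$ and on an upper bound for $|Z(i\rho/2)|$.*
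2. *We have $s_0<\infty$, and $s(w)\to s_0$ non-tangentially. If $s_0=0$, then $\Phi(w)\to0$ as $w\to0$. If $s_0>0$, then $Z$ has a real non-tangential limit $Z(0)$ and angular derivative $1/s_0$. If moreover $0\in\mathcal S_{nt}$, the limit points of $\Phi$ at $0$ form the segment $\{(-sZ(0),-s):0\le s\le s_0\}$.*
3. *We have $s_0>0$ if and only if one of the following holds:*
$$J_1(f_{\rm I})<\infty;\qquad J_1(f_{\rm II})<\infty;\qquad J_2(f_{\rm III})<\infty\ \text{ and }\ \lim_{v\downarrow0}\Omega_0(iv)\neq1;\qquad J_2(f_{\rm IV})<\infty.\tag{2.5}$$

*Proof.* The map $w\mapsto w/(1+w^2/\rho^2)$ sends $\Delta_\rho$ conformally onto $\mathbb H$. The Schwarz–Pick lemma therefore gives an absolute constant $M_0$ such that
$$s(w)\,s(w')\,|Z(w)-\overline{Z(w')}|^2\le M_0|w-\overline{w'}|^2\qquad\text{for }|w|,|w'|\le\rho/2.\tag{2.6}$$
Taking $w'=i\rho/2$ shows that $s$ is bounded there. Since $w-x=sZ$, it also proves (1), and (1) settles the case $s_0=0$.

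If $s_0>0$, the non-tangential statements are the Julia–Carathéodory theorem [16]. Letting $w'\to0$ vertically in (2.6) gives $s|Z-Z(0)|^2=O(|w|^2)$. Hence $\Phi=(-sZ(0),-s)+o(1)$ as $w\to0$ without restriction.

The limit points of $s$ form an interval. If $\liminf s>0$, then $\operatorname{Im}Z=O(v)$ near $0$, so $Z$ continues across the axis by reflection. The boundary values of $\arg\Omega_0$, which equal $\pi f$ almost everywhere, are then constantly $0$ or $\pi$ on each side of $0$. Thus $0\notin\mathcal S_{nt}$. This proves (2).

For (3) we read off from (1.2), with integrals over $(-\rho,\rho)$,
$$\arg\Omega_0(iv)=\int\frac{v f\,d\xi}{\xi^2+v^2}+O(v),\qquad \pi-\arg\Omega_0(iv)=\int\frac{v(1-f)\,d\xi}{\xi^2+v^2}+O(v),$$
$$\log\frac{|\Omega_0(iv)|}{v}=\int\frac{|f-f_{\rm I}|\,|\xi|\,d\xi}{\xi^2+v^2}+O(1),\qquad \log\frac1{v|\Omega_0(iv)|}=\int\frac{|f-f_{\rm II}|\,|\xi|\,d\xi}{\xi^2+v^2}+O(1).$$
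If $s_0>0$, then $Z(iv)=Z(0)+iv/s_0+o(v)$. Recall that $\Omega_0=Z/(1+Z)$. Monotone convergence yields the four conditions of (2.5) in the respective cases $Z(0)=0$, $Z(0)=-1$, $Z(0)\notin[-1,0]$ and $Z(0)\in(-1,0)$.

Conversely, the first two conditions give $Z(iv)=O(v)$ and $1+Z(iv)=O(v)$ respectively. Under either of the last two, $\Omega_0(iv)$ is within $O(v)$ of a real number other than $1$. In all cases $\operatorname{Im}Z(iv)=O(v)$, so $s_0>0$. ∎

## 3 The Minimax Transform

Let $h$ be a solution in a cell $P$, with the points $p_1,\dots,p_4$ on its boundary. Using paths $\gamma$ in $P$, define
$$V^-(w)=\sup_{\gamma:\,p_2\to p_4}\ \min_\gamma U_w,\qquad V^+(w)=\inf_{\gamma:\,p_1\to p_3}\ \max_\gamma U_w .$$
Paths of the two kinds intersect, so $V^-\le V^+$. Both functions are continuous in $w\in\mathbb H\cup\mathbb R$, and $1$-Lipschitz in $h$ for the uniform norm. The inequalities (1.4) read $(-1)^iU_0(p_i)\ge0$.

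### 3.1 Boundary Values

**Lemma 3.1.** *If $U_0(p_2)>0$ and $U_0(p_4)>0$, then $V^-(u)\ge h(u)$ for real $u$ near $0$. If $U_0(p_1)<0$ and $U_0(p_3)<0$, then $V^+(u)\le h(u)$ for real $u$ near $0$. The same neighbourhood serves for all admissible functions uniformly close to $h$.*

*Proof.* By (2.1) and (2.3), $U_u$ is non-decreasing along the rays from $u$ in the directions $e_2$ and $e_4$, and $U_u(u)=h(u)$.

For $j=2,4$ choose $\theta<1$ with $U_0>0$ on $[\theta p_j,p_j]$. Join $u$ to $p_j$ by the broken line through $u+\theta p_j$ and $\theta p_j$. For small $u$ it lies in $P$. On its first piece $U_u\ge h(u)$. On the rest, $U_u$ exceeds a positive constant, and hence exceeds $h(u)$. The two broken lines together form a path from $p_2$ to $p_4$.

The second statement is proved in the same way, and the construction is stable under small changes of $h$. ∎

### 3.2 Superharmonicity

**Lemma 3.2.** *Let $Q\subset\{t<0\}$ be a closed simple polygon, let $h$ be a solution in a neighbourhood of $Q$, and let $p\ne p'$ be points of $\partial Q$. Let $V_Q(w)$ be the supremum of $\min_\gamma U_w$ over paths $\gamma$ from $p$ to $p'$ in $Q$.*

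*For every $w_0$ outside a locally finite subset of $\mathbb H$, there are $q_0\in Q$ and a harmonic function $c$ near $w_0$ such that*
$$V_Q\le c,\qquad V_Q(w_0)=c(w_0)=U_{w_0}(q_0),\qquad\nabla c(w_0)=\nabla_wk(q_0,w_0).\tag{3.1}$$
*In particular, $V_Q$ is superharmonic in $\mathbb H$.*

*Proof.* Count $p$ and $p'$ among the vertices of $Q$. Exclude the values that $W$ takes at liquid vertices and at points of $\mathcal L\cap Q$ where $dW=0$. By (F2), the points of $\mathcal L\cap Q$ that $W$ maps into a given compact subset of $\mathbb H$ form a compact subset of $\mathcal L$. Since $W$ is holomorphic, the excluded set is locally finite.

Fix any other $w_0$, and put $U=U_{w_0}$ and $m=V_Q(w_0)$. The set $S=\{q\in\mathcal L\cap Q:W(q)=w_0\}$ consists of finitely many non-degenerate saddles of $U$. Let $d=\min(1,\operatorname{dist}(\cdot,S))$. By (F2) and compactness there is $\kappa_0\in(0,1)$ such that, on $\mathcal L\cap Q$,
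$$|\nabla U|\ge\kappa_0d,\qquad D^2U\text{ has an eigenvalue}\le-\kappa_0\text{ wherever }d\le\kappa_0 .$$

*Step 1: descent to the boundary.* For $q\in Q$ and $\delta>0$ let
$$\psi(q')=r^2+d(q)\big(\sqrt{r^2+\delta^2}-\delta\big),\qquad r=|q'-q| .$$
We claim that for a small $\kappa>0$, independent of $q$ and $\delta$, the function $U+\kappa\psi$ has no local minimum in the interior of $Q$.

At such a minimum $q'$, the test function $-k(\cdot,w_0)-\kappa\psi$ touches $h$ from below up to a constant. So $q'$ is liquid, and
$$\kappa_0d(q')\le|\nabla U(q')|\le\kappa(2r+d(q))\le\kappa(3r+d(q')).$$
For small $\kappa$ this gives $d(q')\le4\kappa r/\kappa_0\le\min(r,\kappa_0)$. Then $d(q)\le2r$, so the eigenvalues of $D^2\psi(q')$ are at most $4$. If $4\kappa<\kappa_0$, the Hessian of $U+\kappa\psi$ at $q'$ has a negative eigenvalue. This proves the claim.

If $U(q)\le m$, the component of $\{U+\kappa\psi<m+\delta\}$ containing $q$ must therefore meet $\partial Q$. Let $\delta\to0$ and take a Hausdorff limit of the closures. We obtain a continuum in $Q$ which contains $q$, meets $\partial Q$, and on which
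$$U(q')\le m-\kappa\,|q'-q|\,\big(|q'-q|+d(q)\big).\tag{3.2}$$

*Step 2: a cut with a single maximum.* Let $A$ and $A'$ be the two closed arcs of $\partial Q$ with endpoints $p,p'$. Call a continuum in $Q$ a *cut* if it meets both arcs. By planar duality, $V_Q(w)$ is the minimum over cuts of the maximum of $U_w$.

Take a cut $K$ on which $U\le m$. Let $K_A$ be the set of $q\in K$ that are joined to $A$ by a continuum satisfying (3.2), and define $K_{A'}$ likewise. These sets are closed. They are non-empty, since they contain $K\cap A$ and $K\cap A'$ respectively. By Step 1 they cover $K$.

Since $K$ is connected, they share a point $q_0$. Thus there is a cut $K_0\ni q_0$ on which (3.2) holds with $q=q_0$. As $\max_{K_0}U\ge m$, we have $U(q_0)=m$.

*Step 3: varying $w$.* Suppose first that $q_0\notin S$. Then (3.2) gives linear decay along $K_0$, while $U_w-U$ has Lipschitz constant $O(|w-w_0|)$. For $w$ near $w_0$, the maximum of $U_w$ on $K_0$ is still attained at $q_0$. So (3.1) holds with $c(w)=U_w(q_0)$.

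Suppose now that $q_0\in S$, and let $B\subset\mathcal L$ be a small closed disc centred at $q_0$. If $q_0$ lies on a side of $Q$, replace $Q$ by $Q\cup B$, which can only increase $V_Q$. In that case also add to $K_0$ a radius of $B$ that points out of the old polygon in a direction in which $D^2U(q_0)$ is negative. In either case we now have $B\subset Q$ and a cut $K_0$ on which $U\le m-\kappa'|q'-q_0|^2$, for some $\kappa'>0$.

Let $q(w)$ and $c(w)$ be as in (2.4). Put $T_w(q')=q'+\zeta(q')(q(w)-q_0)$, where $\zeta$ is a smooth cutoff supported inside $B$ and equal to $1$ near $q_0$. For $w$ near $w_0$, the set $T_w(K_0)$ is a cut. The function
$$U_w\circ T_w-U-c(w)+m$$
vanishes at $q_0$ together with its gradient. It is $O(|w-w_0|)$ both in $C^2(B)$ and uniformly on $Q$. It is therefore $O(|w-w_0|\,|q'-q_0|^2)$. So $U_w\le c(w)$ on $T_w(K_0)$ for $w$ near $w_0$, which gives (3.1).

By (3.1), the continuous function $V_Q$ satisfies the local mean value inequality off a locally finite set. Such a set is removable. ∎

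**Proposition 3.1.** *The function $V^-$ is superharmonic and $V^+$ is subharmonic in $\mathbb H$. If $V^-$ is smooth near $w_0\in\mathbb H$, there is $q\in P$ with*
$$V^-(w_0)=U_{w_0}(q),\qquad\nabla V^-(w_0)=\nabla_wk(q,w_0).\tag{3.3}$$

*Proof.* Choose homeomorphisms of $P$ onto polygons $Q_n$ in its interior, tending uniformly to the identity. Mark the images of $p_2$ and $p_4$. Then $V_{Q_n}\to V^-$ locally uniformly, so $V^-$ is superharmonic. The proof of Lemma 3.2 applies equally to $-U_w$, which gives the statement about $V^+$.

For (3.3), take a small $\xi\in\mathbb R^2$ and minimise
$$V_{Q_n}(w)-V^-(w)+|w-w_0|^2+\xi\cdot w$$
over a fixed small disc about $w_0$. The minimum points tend to $w_0$ as $n\to\infty$ and $\xi\to0$.

For fixed $n$, two different vectors $\xi$ cannot share an interior minimum point. Otherwise $V_{Q_n}$ would be touched from below by the maximum of two smooth functions with different gradients, contradicting the mean value inequality.

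So we can choose $\xi_n\to0$ for which the minimum point $w_n$ is not excluded in Lemma 3.2. Replacing $V_{Q_n}$ by the function $c$ of (3.1) preserves the local minimum. Hence there are $q_n\in P$ with
$$U_{w_n}(q_n)\to V^-(w_0),\qquad \nabla_wk(q_n,w_n)\to\nabla V^-(w_0).$$
Any limit point of the $q_n$ satisfies (3.3). ∎

## 4 Splitting Points

In this section $h$ is a solution in a cell $P$ in which $0$ is free. We show that a gap between $V^-$ and $V^+$ near $0$ makes $h$ split.

### 4.1 Existence of a Frozen Radius

**Proposition 4.1.** *Suppose that there are solutions $h_n\to h$ uniformly on $P$, and points $w_n\to0$ in $\mathbb H$, such that the transforms of $h_n$ satisfy $V_n^-(w_n)<V_n^+(w_n)$. Then $0$ is a splitting point, with some radius $L$ and plane $\ell$. Moreover, both functions that equal $h$ on one side of $L$ and $\ell$ on the other are solutions in $P$.*

*Proof.* *Step 1: gluing.* Choose $c_n$ strictly between the two values, and let $\phi_n=c_n-k(\cdot,w_n)$. By Lemma 3.1, $c_n\to0$. So $h_n-\phi_n\to U_0$ uniformly.

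By planar duality, for large $n$ there are two cross-cuts of $P$:

* $\gamma_-\subset\{h_n<\phi_n\}$, separating $p_2$ from $p_4$;
* $\gamma_+\subset\{h_n>\phi_n\}$, separating $p_1$ from $p_3$.

They are disjoint. Let $P_-$ be the component of $P\setminus\gamma_-$ not containing $\gamma_+$. Let $P_+$ be the component of $P\setminus\gamma_+$ not containing $\gamma_-$. Let $P_0$ be the rest of $P$. Define
$$h_n^\sharp=\begin{cases}h_n&\text{on }P_-,\\ \min(h_n,\phi_n)&\text{on }P_0,\\ \phi_n&\text{on }P_+,\end{cases}\qquad\qquad h_n^\flat=h_n+\phi_n-h_n^\sharp .$$
Near every point, $h_n^\sharp$ coincides with $h_n$, with $\phi_n$, or with their minimum. So it is a supersolution. Likewise $h_n^\flat$ is a subsolution.

Along a subsequence, $P_+$ contains $p_i$ for a fixed odd $i$, and $P_-$ contains $p_j$ for a fixed even $j$. The pair $(i,j)=(1,4)$ is impossible: the top side, traversed from left to right, would meet $\gamma_+$ before $\gamma_-$, although $h_n-\phi_n$ is non-decreasing along it. So $e_i$ and $e_j$ span one of the sectors $\Sigma$, with plane $\ell$, and $U_0=h-\ell$ there.

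Write points of $\Sigma$ as $\alpha e_j+\beta e_i$. By the definition of a cell, the boundary of $P$ in $\Sigma$ is a monotone staircase. Thus $P\cap\Sigma$ is stable under decreasing $\alpha$ or $\beta$. Let $O_+$ and $O_-$ be the subsets of $P\cap\Sigma$ where $h>\ell$ and $h<\ell$.

By (2.1), a point of $O_+$ is joined to $p_j$ within $O_+$: first decrease $\beta$ to zero, then increase $\alpha$. For large $n$ this path misses $\gamma_-$. So each compact subset of $O_+$ eventually lies in $P_-$. Similarly, each compact subset of $O_-$ eventually lies in $P_+$. It follows that $h_n^\sharp\to\max(h,\ell)$ and $h_n^\flat\to\min(h,\ell)$ uniformly on $P\cap\Sigma$. Hence, in the interior of $P\cap\Sigma$,
$$\max(h,\ell)\text{ is a supersolution and }\min(h,\ell)\text{ is a subsolution.}\tag{4.1}$$

*Step 2: no radius meets both $O_+$ and $O_-$.* Let $v_n=\operatorname{Im}w_n$. By (2.2) and (2.3) there are constants $b_n\to0$ such that, locally uniformly in the open sector,
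$$\phi_n=\ell+b_n+v_n(\vartheta+o(1)),\qquad\vartheta=\frac1\pi\log\Big|\frac{x+t}{x}\Big| .$$
The function $\vartheta$ is constant on rays from $0$, and it increases strictly as the ray turns towards $e_j$. Put
$$F_n=(h_n^\sharp-\ell-b_n)/v_n .$$
This function is non-decreasing in $\alpha$ and non-increasing in $\beta$. On compact subsets of the interior of $P\cap\Sigma$ we have $F_n\to\vartheta$ in $O_-$ and $F_n\to+\infty$ in $O_+$. On such subsets $F_n$ is also bounded below uniformly in $n$, by monotone comparison with a fixed point of $O_-$ close to $p_i$.

Suppose that a radius contains $q_1\in O_-$ and $q_2\in O_+$. We may take both points in the interior of $P\cap\Sigma$. Move $q_2$ slightly, within $O_+$, off the radius and towards the ray $e_i$. Then
$$\vartheta<\vartheta(q_1)\quad\text{on }(q_1,q_2].\tag{4.2}$$
Let $R$ be the rectangle in the coordinates $(\alpha,\beta)$ with opposite corners $q_1=(\alpha_1,\beta_1)$ and $q_2=(\alpha_2,\beta_2)$. It lies in the interior of $P\cap\Sigma$. Let $\psi$ be an affine function that vanishes on the diagonal $[q_1,q_2]$, increases in $\alpha$ and decreases in $\beta$. Fix $\lambda<\vartheta(q_1)$.

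On the two sides of $R$ where $\psi\ge0$, monotonicity gives $F_n\ge\min(F_n(q_1),F_n(q_2))$. Using also the convergence near $q_1$ and $q_2$, we find $\delta>0$ such that $F_n\ge\lambda+\delta$ on $\partial R\cap\{\psi\ge-\delta\}$ for large $n$. For small $\varepsilon>0$ put
$$\psi_\varepsilon=\psi+\varepsilon(\alpha-\alpha_1)(\alpha-\alpha_2),\qquad\Theta=\lambda+\frac{1-e^{-M\psi_\varepsilon}}{M}.$$
On $R$ we have $\psi_\varepsilon\le\psi$, and $F_n$ is bounded below. So for a large fixed $M$ we have $\Theta\le F_n$ on $\partial R$ for all large $n$.

By Lemma 2.2, for large $n$ the function $\ell+b_n+v_n\Theta$ is a test function with $\mathcal Q>0$ on $R$. Since $h_n^\sharp$ is a supersolution, $F_n-\Theta$ has no interior minimum. Hence $F_n\ge\Theta$ in $R$.

Let $n\to\infty$, then $\varepsilon\to0$ and $\lambda\to\vartheta(q_1)$. We obtain $\vartheta\ge\vartheta(q_1)$ on $R\cap O_-\cap\{\psi>0\}$. By continuity, this contradicts (4.2) near $q_1$.

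*Step 3: the radius.* The radii in $\Sigma$ that meet $O_+$ form an open set, and so do those that meet $O_-$. These sets are disjoint by Step 2, and they contain $[0,p_j]$ and $[0,p_i]$ respectively. By connectedness, some radius $L$ with direction interior to $\Sigma$ belongs to neither. Thus $h=\ell$ on $L$.

By (2.1), near interior points of $L$ the two functions in the statement are $\max(h,\ell)$ and $\min(h,\ell)$. The plane $\ell$ is trivially a supersolution and a subsolution. Together with (4.1), this shows that each of the two functions is both a supersolution and a subsolution.

If $L$ contained a liquid point, then $h$ would be a test function touching $\max(h,\ell)$ from below at a point of non-differentiability. This contradicts Lemma 2.1. So $L\cap\mathcal L=\varnothing$, and both functions inherit (F2) from $h$. ∎

### 4.2 A Necessary Condition on the Density

**Proposition 4.2.** *In Proposition 4.1, we have $J_1(f_{\rm III})<\infty$ if $L$ lies in $\Sigma_1$ or $\Sigma_3$, and $J_1(f_{\rm IV})<\infty$ if $L$ lies in $\Sigma_2$.*

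*Proof.* We use the following observation. Let $Y$ be superharmonic in $\Delta_\rho$ and continuous on its closure, with $Y\ge b\ge0$ on the diameter. By the minimum principle and reflection, $Y$ is bounded below near $0$ by the Poisson integral of $b1_{(-\rho,\rho)}$ minus $O(v)$. Fatou's lemma then gives
$$\liminf_{w\to0}\frac{Y(w)}v<\infty\quad\Longrightarrow\quad\int_{-\rho}^\rho\frac{b(\xi)}{\xi^2}\,d\xi<\infty.\tag{4.3}$$

The ratio $x/(x+t)$ is a finite non-zero constant on $L$. So by (2.2), $k_v(q,iv)$ is bounded for $q\in L$ and $v>0$. Hence
$$\ell+k(\cdot,iv)=O(v)\quad\text{uniformly on }L.\tag{4.4}$$

Let $h_R$ and $h_L$ be the solutions that equal $h$ to the right and to the left of $L$ respectively, and $\ell$ on the other side. Each half-cell contains its own pair of marked points or has them replaced by values of $\ell$; in each case below the required sign condition of Lemma 3.1 is recorded. The symmetry $h(x,t)\mapsto t-h(-x-t,t)$ exchanges left with right and $\Sigma_1$ with $\Sigma_3$. So three cases suffice.

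*(a) $L\subset\Sigma_3$, right side.* For $h_R$ we have $U_0(p_2)=|p_2|>0$ and $U_0(p_4)>0$. Let $Y$ be its transform $V^-$. Every path from $p_2$ to $p_4$ meets $L$, so $Y(iv)\le O(v)$ by (4.4). By Proposition 3.1 and Lemma 3.1, we may apply (4.3) with $b(u)=\int_0^uf$ for $u>0$ and $b=0$ otherwise. By Tonelli's theorem, $\int_0^\rho f(\xi)\xi^{-1}d\xi<\infty$.

*(b) $L\subset\Sigma_2$, right side.* For $h_R$ we have $U_0(p_1)=-|p_1|<0$ and $U_0(p_3)<0$. Let $Y=u-V^+$. Every path from $p_1$ to $p_3$ meets $L$, so again $Y(iv)\le O(v)$. Now $b(u)=\int_0^u(1-f)$ for $u>0$, and we get $\int_0^\rho(1-f(\xi))\xi^{-1}d\xi<\infty$.

*(c) $L\subset\Sigma_3$, left side.* The function $h_L$ agrees with $h$ at $p_1,p_2,p_3$. Let $Y=-V^+$ for $h_L$. Fix a small $u>0$, and take the broken line from $u$ to $p_2$ in the proof of Lemma 3.1. It meets every path from $p_1$ to $p_3$.

On an initial piece of this line $h_L=0$, so $U_w=k\ge0$ there for all $w$. On the rest, $U_u$ exceeds a positive constant. Hence $Y(u+iv)\le0$ for small $v$. Since $u>0$ is arbitrarily small, (4.3) applies with $b(u)=\int_u^0f$ for $u<0$. This gives $\int_{-\rho}^0f(\xi)|\xi|^{-1}d\xi<\infty$. ∎

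## 5 Generic Points

### 5.1 The Exact Local Formula

**Theorem 5.1.** *Let $h$ be a limit shape in a cell $P$ at $x_0\in\mathcal S_{nt}$, and let $x_0$ be free. Then one of the following holds.*

* **(A)** *$x_0$ is a Gelfand–Tsetlin point.*
* **(B)** *$x_0$ is a splitting point, and $J_1(f_{\rm III})<\infty$ or $J_1(f_{\rm IV})<\infty$.*

*If $x_0\in\mathcal S_{nt}^\circ$, the two cases exclude each other.*

*Proof.* Suppose that (B) fails. By Propositions 4.1 and 4.2 there is $\rho>0$ such that $V^-=V^+$ on $\Delta_\rho$, both for $h$ and for every solution uniformly close to $h$. By Proposition 3.1, the common value $V$ is harmonic. After decreasing $\rho$, Lemma 3.1 gives $V(u)=h(u)$ on the diameter.

*Step 1: the formula.* Subtract from $V$ the Poisson integral of $u\mapsto\int_0^uf1_{(-\rho,\rho)}$, and reflect the difference. This shows that
$$\Omega_0=\exp\big(\pi(V_v+iV_u)\big)$$
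has the form (1.2). By (3.3) and (2.2), for each $w\in\Delta_\rho$ there is $q=(x,t)\in P$ with
$$h(q)=V(w)-k(q,w),\qquad\pi(V_v+iV_u)(w)=\log\frac{w-x}{w-x-t}.\tag{5.1}$$
In particular $0\le V_u<1$. Since $f$ does not vanish almost everywhere near $0$, the harmonic function $V_u$ is positive. So $\Omega_0(\Delta_\rho)\subset\mathbb H$, $t<0$ and $q=\Phi(w)$.

Since $0\in\mathcal S_{nt}$, the function $Z$ is not affine with real coefficients. Hence $w-x+tZ(w)$ never vanishes identically in $w$, and $\Phi$ is an open map by Rouché's theorem. Its image therefore lies in the interior of $P$.

For the same reason, $Z'$ is non-real on a dense set. On that set $1+tZ'\ne0$, so $\Phi$ has a smooth local inverse. Differentiating the first identity in (5.1) and using the second, we get $\nabla h(q)=-\nabla_qk(q,w)$. That is,
$$\Phi(w)\in\mathcal L,\qquad W(\Phi(w))=w.\tag{5.2}$$
By (F2) and continuity, (5.2) holds on all of $\Delta_\rho$.

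*Step 2: there are no other liquid points near $0$.* Fix a linear function $\ell_*$ with gradient in $N^\circ$. Let $h_\lambda$ be the limit shape in $P$ with boundary values $(1-\lambda)h+\lambda\ell_*$. As $\lambda\downarrow0$ we have $h_\lambda\to h$ uniformly by (F1), and by minimality
$$\limsup\int_P\sigma(\nabla h_\lambda)\le\int_P\sigma(\nabla h).\tag{5.3}$$
For small $\lambda$, Step 1 applies to $h_\lambda$ with the same $\rho$. Since $V_\lambda\to V$ uniformly, we have $Z_\lambda\to Z$ and $\Phi_\lambda\to\Phi$ locally uniformly.

By Lemma 2.3(1) there is a half-disc $B=\{|q|<r,\ t<0\}\subset P$, independent of $\lambda$, with the following property: if $|w|\le\rho/2$ and $\Phi_\lambda(w)\in B$, then $|w|\le\rho/4$.

For $\lambda>0$, the density of $h_\lambda$ on the top side is bounded away from $0$ and $1$. Lemma 2.3, applied at each real $u$ with $|u|<\rho$, shows that $\Phi_\lambda(w)\to u$ as $w\to u$. So $B\cap\Phi_\lambda(\Delta_{\rho/2})$ is non-empty, open and closed in $B$. Therefore all of $B$ is liquid for $h_\lambda$, with $|W_\lambda|\le\rho/4$ there.

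Let $E=B\setminus\Phi(\Delta_{\rho/2})$. For $q\in E$, the values $W_\lambda(q)$ have no limit point $w$ in $\mathbb H$, since that would give $q=\Phi(w)$. By (1.1), $\nabla h_\lambda(q)\to\partial N$, and so $\sigma(\nabla h_\lambda)\to0$ on $E$. Weak lower semicontinuity and (5.3) now give
$$\int_{P\setminus E}\sigma(\nabla h)\le\liminf\int_{P\setminus E}\sigma(\nabla h_\lambda)=\liminf\int_P\sigma(\nabla h_\lambda)\le\int_P\sigma(\nabla h).$$
Since $\sigma\le0$, with strict inequality in $N^\circ$, the set $E\cap\mathcal L$ has measure zero.

Thus almost every $q\in B\cap\mathcal L$ is of the form $\Phi(w)$ with $|w|<\rho/2$. By continuity of $W$, every $q\in B\cap\mathcal L$ has $|W(q)|\le\rho/2$ and $q=\Phi(W(q))$. This proves (A).

*Step 3: exclusiveness.* Suppose that $0\in\mathcal S_{nt}^\circ$ and that (A) holds. By Lemma 2.3(2), the connected set $\Phi(\Delta_\rho)\subset\mathcal L$ accumulates at real points on both sides of $0$. It therefore meets every radius in a direction pointing into $\{t<0\}$. ∎

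### 5.2 Sufficient Conditions for a Point to be Generic

**Theorem 5.2.** *Let $h$ be a limit shape in any domain $D$ with a straight side $I$ as in Section 1.2, and let $x_0\in I$ be free. If*
$$\int_I\frac{|f(\xi)-f_*(\xi)|}{|\xi-x_0|}\,d\xi=\infty\qquad\text{for }f_*=f_{\rm I},\,f_{\rm II},\,f_{\rm III},\,f_{\rm IV},\tag{5.4}$$
*then $x_0$ is a generic Gelfand–Tsetlin point.*

*Proof.* Condition (5.4) implies that $x_0\in\mathcal S_{nt}$. Restrict $h$ to a cell in which $x_0$ is free. Case (B) of Theorem 5.1 is excluded, so (A) holds. None of the conditions (2.5) holds, so $\Phi(w)\to x_0$ by Lemma 2.3. ∎

**Corollary 5.1.** *Every free Lebesgue point of $f$ with $0<f(x_0)<1$ is generic. The free points of $\mathcal S_{nt}^\circ$ that are not generic form a meagre set. If $f$ is real analytic near a free point $x_0$ and $0<f(x_0)<1$, then $h$ is real analytic up to $I$ near $x_0$.*

*Proof.* If $J_1(f_*)<\infty$, the means of $|f-f_*|$ about $x_0$ tend to zero. This gives the first claim. It also shows that $h(\cdot,0)$ has different one-sided derivatives wherever $J_1(f_{\rm I})$ or $J_1(f_{\rm II})$ is finite. There are only countably many such points.

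For constant $f_*$, the set $\{x_0:J_1(f_*)\le n\}$ is closed by Fatou's lemma. On it $f=f_*$ almost everywhere, so it contains no subinterval of $\mathcal S_{nt}^\circ$. This gives the second claim.

In the last case, $Z$ continues analytically across $x_0$ with $Z(x_0)\in\mathbb H$. Apply the implicit function theorem to $w=x-tZ(w)$. ∎

## 6 Singular Points

### 6.1 Geometry of $\partial\mathcal L(x_0)$

The next theorem is Lemma 2.3 read through Definition 1.2. By Theorem 5.1, it applies at every free point of $\mathcal S_{nt}$ that is not a splitting point.

**Theorem 6.1.** *A Gelfand–Tsetlin point $x_0$ is singular if one of the four conditions (2.5) holds at $x_0$, and it is generic otherwise. In particular, regular points are generic. At a singular point, $Z$ has a real angular limit $Z(x_0)$ and a finite angular derivative $Z'(x_0)>0$, and*
$$\partial\mathcal L(x_0)=\big\{(x_0-sZ(x_0),\,-s):\ 0\le s\le1/Z'(x_0)\big\}.$$

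The four conditions correspond to the classes I–IV of [8]. No isolation assumption is needed, and there are no other classes.

### 6.2 Sharpness of the Criterion

**Theorem 6.2.** *Let $f$ be measurable with values in $[0,1]$, let $x_0\in\mathcal S_{nt}^\circ$, and suppose that (5.4) fails. Then there is a limit shape in a cell at $x_0$, with density $f$ on the top side, for which $x_0$ is free and not generic. If $J_1(f_{\rm III})$ or $J_1(f_{\rm IV})$ is finite, the limit shape can be chosen so that $x_0$ is a splitting point.*

*Proof.* Let $x_0=0$ and $h_0(x)=\int_0^xf$. On no interval near $0$ is $f$ almost everywhere $0$ or almost everywhere $1$.

Suppose first that $J_1(f_{\rm I})$ or $J_1(f_{\rm II})$ is finite. Use the boundary values $\frac12\big(h_0(x+t)+h_0(x)+t\big)$ on a small cell. They make $0$ free, and $0$ is not generic by Theorem 6.1.

In the remaining cases let
$$(f_*,\Sigma,\ell,m_L,m_R)=(0,\Sigma_3,\ell_3,2,3)\quad\text{or}\quad(1,\Sigma_2,\ell_2,\tfrac13,\tfrac23),$$
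chosen so that $J_1(f_*)<\infty$. For small $\delta$, let $f_R$ equal $f_*$ on $(-\delta,0)$, $f$ on $(0,\delta)$, and zero elsewhere. Define $f_L$ with the two sides exchanged.

Let $C_R$ be the Cauchy transform of $f_R$. Since $J_1(f_*)<\infty$, dominated convergence shows that $e^{-C_R}$ has a finite non-zero limit at $0$, the same vertically as along $(-\delta,0)$. This limit is positive if $f_*=0$ and negative if $f_*=1$. We can therefore choose $c\in\mathbb R$ such that $\Omega_0=e^{c-C_R}$ gives $Z_R(0)=-m_R$. Let $h_R$ be the corresponding limit shape from Lemma 7.1 below. Construct $h_L$ from $f_L$ in the same way, with $Z_L(0)=-m_L$.

Let $q=(x,-s)$ be close to $0$, with $x<m_Rs$. The function $u-x-sZ_R(u)$ is negative at a fixed small $u<0$, and positive as $u\uparrow0$. At its first zero $u$ we have $sZ_R'(u)\le1$. So $u$ is the Denjoy–Wolff point in Lemma 7.1. Since $Z_R(u)$ is close to $-m_R$, we have $q\in u+\Sigma$, and (2.3) gives $h_R(q)=\ell(u)+\ell(q-u)=\ell(q)$. The argument for $h_L$ is the same. Thus, near $0$,
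$$h_R=\ell\ \text{ for }x\le m_Rs,\qquad h_L=\ell\ \text{ for }x\ge m_Ls.\tag{6.1}$$

The differences $h_R-\ell$ and $h_L-\ell$ are monotone in $x$ in the same sense. By (6.1) they have opposite signs. So $h_L$ and $h_R$ are ordered, and $\hat h=h_L+h_R-\ell$ is admissible and lies between them. The same is true of the pointwise median $\check h$ of $h_L$, $h_R$ and $h_0(x+t)$. Both $\hat h$ and $\check h$ equal $h_0$ on $t=0$.

Let $h$ be the limit shape in a small cell with boundary values $\frac12(\hat h+\check h)$. By (F1) it lies between $h_L$ and $h_R$. Hence $h=\ell$ on the wedge $m_Ls\le x\le m_Rs$, and $0$ is a splitting point.

It remains to check that $0$ is free, since Theorem 5.1 then shows that it is not a Gelfand–Tsetlin point. It suffices that each inequality in (1.4) be strict for $\hat h$ or for $\check h$. This is clear at $p_1$ and $p_4$.

By Lemmas 7.1 and 2.3(2), both $h_L$ and $h_R$ have liquid points in the interior of $\Sigma$ arbitrarily close to $0$. (Use the points $\Phi(iv)$ if $s_0=0$, and the limit segment if $s_0>0$.) If $h_L$ equalled $\ell$ along the radius bounding $\Sigma$ on the left, monotonicity in $x$ would give $h_L=\ell$ on $\Sigma$ near $0$, which is impossible. The same holds for $h_R$ on the right. So $\hat h$ satisfies the strict inequality on both edges of $\Sigma$.

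Only $p_2$ in the case $f_*=0$ is left. There $\check h(p_2)=h_0(-|p_2|)>-|p_2|$. ∎

## 7 Appendix

### 7.1 Proof of Lemma 2.1

Let $h$ be a limit shape. Suppose that $h-\phi$ has a local minimum at $q$, with $\mathcal Q\phi(q)>0$. After making the minimum strict and adding a constant to $\phi$, the set $\{\phi>h\}$ has a small non-empty component $E$ on which $\mathcal Q\phi>0$. By convexity,
$$\int_E\big(\sigma(\nabla h)-\sigma(\nabla\phi)\big)\ge\int_E\nabla\sigma(\nabla\phi)\cdot\nabla(h-\phi)=\int_E(\phi-h)\,\mathcal Q\phi>0 .$$
This contradicts minimality. The subsolution property is symmetric.

Now let $h$ be a supersolution, and let $h-\phi$ have a local minimum at $q$. Put $l(y)=\nabla\phi(q)\cdot y$. Every subsequential limit $h_\infty$ of $r^{-1}(h(q+ry)-h(q))$, as $r\to0$, is a supersolution on $\mathbb R^2$ with $h_\infty\ge l$ and $h_\infty(0)=0$. It suffices to show that $h_\infty=l$.

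Otherwise there is a disc $|y-y_0|<r_0$ on which $h_\infty>l$, with equality at some boundary point. For $M$ large and then $\varepsilon$ small, Hopf's barrier
$$l+\varepsilon\big(e^{-M|y-y_0|^2}-e^{-Mr_0^2}\big)$$
is a test function with $\mathcal Q>0$ on $r_0/2\le|y-y_0|\le2r_0$. It lies strictly below $h_\infty$ on the boundary of this annulus, and it equals $h_\infty$ at an interior point. So the difference has an interior minimum, a contradiction. ∎

### 7.2 Examples of Limit Shapes

Let $T$ be a holomorphic self-map of $\mathbb H$ that is not an automorphism. It has a unique *Denjoy–Wolff point* [16]. This is either an attracting fixed point in $\mathbb H$, or a fixed point on $\mathbb R\cup\{\infty\}$ with angular derivative at most $1$. By a theorem of Heins [10], it depends continuously on $T$ under locally uniform convergence.

**Lemma 7.1.** *Let $f:\mathbb R\to[0,1]$ have compact support, with $\mathcal S_{nt}\neq\varnothing$, and let $C$ be its Cauchy transform. For $c\in\mathbb R$, define $Z$ and $\Phi$ by (1.3) with $\Omega_0=e^{c-C}$. Let $H$ be the Poisson integral of $u\mapsto\int_0^uf$, plus $cv/\pi$. Let $\omega(q)$ be the Denjoy–Wolff point of $w\mapsto x-tZ(w)$. Then*
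$$h(q)=H(\omega(q))-k(q,\omega(q))$$
*is a limit shape in every sufficiently small cell, with density $f$ on the top side. The points $\Phi(w)$ inside the cell are liquid.*

*Proof.* Since $Z(w)=O(w)$ at infinity, $\omega(q)\ne\infty$ for small $|t|$. We have $\pi(H_v+iH_u)=\log\Omega_0$.

Replace $H$ by $H_\varepsilon(w)=(1-2\varepsilon)H(w+i\varepsilon)+\varepsilon u$. The corresponding $Z_\varepsilon$ takes its values in a compact subset of $\mathbb H$. So $\omega_\varepsilon(q)$ is an attracting interior fixed point. It is smooth in $q$, and it tends to $x$ as $t\uparrow0$.

By (2.2), $\omega_\varepsilon(q)$ is a critical point of $H_\varepsilon-k(q,\cdot)$. Hence $h_\varepsilon$ has $z=Z_\varepsilon(\omega_\varepsilon)=Z_\varepsilon(x-tz)$, which solves the Burgers equation. Thus $h_\varepsilon$ solves the Euler–Lagrange equation, with gradient in a compact subset of $N^\circ$. By convexity it is a limit shape.

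Now let $\varepsilon\to0$, and use Heins' theorem and (F1). The same computation of the gradient applies directly to $h$ near any point where $\omega\in\mathbb H$. This gives the last claim. ∎
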